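# Inference on a Regression Coefficient under Unrestricted Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In time series and adaptive experiments, future regressors respond to past errors. With many controls this feedback biases least squares, and the known remedies restrict the feedback or require a known assignment rule. We determine how accurately a coefficient can be estimated without either assumption. The regressor of interest is an unknown linear function of $d$ controls plus a fresh shock, and the controls may depend on the past in any way. For standardized controls and $3\le d\le n$, the minimax error from $n$ observations is of exact order

$$n^{-1/2}+\frac dn\log\Big(1+\frac nd\Big).$$

Hence root-$n$ inference is possible if and only if $d\log n=O(\sqrt n)$, and consistent estimation is possible if and only if $d=o(n)$. The rate is attained by a sequential form of the self-normalized moment test of Zhu and Bradic (2016). The test is valid at every sample size and stopping time, whatever the baseline outcome, and it is efficient when $d\log n=o(\sqrt n)$. The lower bound exhibits a feedback rule under which coefficients of opposite signs produce exactly the same law of the data. The same argument shows, in discrete time and for every estimator, that the log-determinant factor in confidence intervals for adaptive linear regression cannot be removed.

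## 1. Introduction

Least squares tolerates many controls when they are strictly exogenous. In a Gaussian linear model, one coefficient can be estimated at rate $n^{-1/2}$ even if half of the degrees of freedom go to controls. In data collected over time, strict exogeneity is rarely credible. One usually assumes only that each error is unpredictable from current and past regressors. Under this *weak exogeneity*, least squares with many controls can be inconsistent (Mikusheva and Sølvsten, 2025).

Is this a defect of least squares, or a limit on every method? We answer this question for unrestricted feedback. Two examples show where it arises.

(a) *(Effects of policy shocks.)* A policy variable equals a linear rule in many lagged variables plus a shock. The lags respond to earlier shocks and outcomes, and they may trend or have unit roots. The analyst wants the effect of the shock without modeling the outcome or the dynamics of the system.

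(b) *(Logged adaptive experiments.)* A platform sets a dose or a price by a linear rule plus random exploration. The coefficients of the rule were not recorded. Past results determine which units arrive next, and the baseline outcome drifts in response to earlier treatments.

### 1.1 This paper

We observe $(y_t,z_t,w_t)\in\mathbb R\times\mathbb R\times\mathbb R^d$ for $t=1,\dots,n$, where

$$y_t=\beta z_t+o_t,\qquad z_t=w_t^\top\pi+v_t. \tag{1.1}$$

The target is $\beta$. The vector $\pi$ is unknown, $v_t$ is a shock, and $o_t$ is the unobserved *baseline*. The pair $(w_t,o_t)$ may depend arbitrarily on everything that happened before $v_t$ was drawn. The usual linear model is the case $o_t=w_t^\top\theta+u_t$.

Scale the controls so that $\|w_t\|\le1$, and suppose that $\|\pi\|\le B$. Our results are expressed through

$$k=\min\{d,B\sqrt n\},\qquad R=k\log\Big(1+\frac{B^2n}{k^2}\Big),\qquad \varepsilon_n=\min\Big\{1,\ \frac1{\sqrt n}+\frac Rn\Big\}. \tag{1.2}$$

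Controls with coordinates of order one and a coefficient vector of bounded norm correspond to $B=\sqrt d$. We propose a procedure called TUF (Testing Under Feedback) and prove the following.

(a) TUF controls its Type I error in finite samples, simultaneously at all times. Nothing is assumed about the values of $w_t$ or $o_t$. In particular, no stationarity, mixing or eigenvalue condition is used.

(b) Its confidence set has diameter of order $\varepsilon_n$ whenever the baseline is within bounded mean square of a linear function with coefficient norm at most $B$. In the Gaussian linear model, the associated estimator is efficient when $R=o(\sqrt n)$.

(c) For $d\ge3$, no estimator improves on $\varepsilon_n$. This holds in the Gaussian linear model, even when the analyst knows the feedback rule.

(d) Without the shock $v_t$, the standard error of every estimator must be inflated by a factor of order $\sqrt{\min(R,n)}$.

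### 1.2 Previous work

Our starting point is the two-sample test of Zhu and Bradic (2016) for independent observations, from which we take two ideas. The first is to multiply the innovation of the regressor of interest by a residual that is constrained to be nearly orthogonal to the controls, and then to self-normalize. The outcome equation then need not be estimated consistently. The second is to replace two sets of variables by their sum and difference, so that the nuisance parameter enters only one of them. The first idea gives our upper bound and the second our lower bound. For independent observations with many controls, see also Cattaneo, Jansson and Newey (2018), Chen, Liu and Mukherjee (2024) and Lu (2026).

Regression with feedback goes back at least to Nickell (1981) and Lai and Wei (1982). The closest work on many controls is that of Mikusheva and Sølvsten (2025). They correct the bias of least squares when the feedback is linear and has finitely many lags. Deshpande et al. (2018) and Khamaru et al. (2021) debias least squares with sequentially constructed weights, assuming a correct linear outcome model. Lin, Khamaru and Wainwright (2025) allow a high-dimensional nuisance but require known selection probabilities. The sequential conditional independence tests of Shaer, Maman and Romano (2023) and Grünwald, Henzi and Lardy (2024) likewise take the conditional law of $z_t$ as given.

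For arbitrary adaptive designs, Abbasi-Yadkori, Pál and Szepesvári (2011) give intervals of width about $\sqrt R$ standard errors. Vakili, Scarlett and Javidi (2021) asked whether this factor is necessary. Khamaru et al. (2021) showed that a factor $\sqrt{\log n}$ can be necessary, and Lin et al. (2023) did so for a factor $\sqrt d$. Lattimore (2023) settled the continuous-time version and gave experimental evidence for discrete time.

To our knowledge, no minimax rate was known for model (1.1) under unrestricted feedback. In the exactly linear model, an upper bound of order $\varepsilon_n$ follows readily from the inequality of Abbasi-Yadkori et al. (2011). Our contributions are the matching lower bound, the attainment of this rate with an unrestricted baseline, and the discrete-time lower bound in (d).

Two further ideas are borrowed. Our residual is built by a potential argument in the style of defensive forecasting (Vovk, Takemura and Shafer, 2005), and it resembles the recursion of Deshpande et al. (2018). A signal that is invisible in the observer's filtration is familiar from Kyle (1985).

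### 1.3 Challenges of testing under feedback

A residual fitted on the whole sample depends on future outcomes, and these depend on the present shock. The resulting bias can be far larger than $\varepsilon_n$, even with nonrandom controls.

Take $n=dN$ with $N\ge2$. Split time into $d$ blocks of length $N$, and let $w_t$ be the vector of block indicators. Let $\beta=0$ and $\pi=0$, and let the $v_t$ be independent $\mathcal N(0,1)$. Let $o_t$ be the sign of the sum of the earlier shocks in the same block, with $\operatorname{sign}(0)=0$.

**Lemma 1.** *In this example, the least squares coefficient of $z_t$ in the regression of $y_t$ on $(z_t,w_t)$ has absolute value at least $c\sqrt{d/n}$ with probability at least $1-C/d$.*

Thus least squares loses the root-$n$ rate as soon as $d\to\infty$, although the baseline is bounded by one. The remedy is to impose orthogonality one observation at a time.

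### 1.4 Notations and organization of the paper

We write $\|\cdot\|$ for the Euclidean norm and $\|a\|_A^2=a^\top Aa$. The letters $c,C$ denote positive absolute constants whose values may change. Constants depending on the level $\alpha$ are written $c_\alpha,C_\alpha$. A sequence such as $(z_t)$ is denoted by $z$.

Section 2 constructs the test, and Section 3 develops the tool behind the lower bounds. Section 4 states the guarantees, and Section 5 evaluates them in several regimes. Proofs are in the appendix.

## 2. Methodology

### 2.1 A moment condition that survives feedback

Under $H_0:\beta=b$, the sequence $y-bz$ equals the baseline $o$. Let $r_t$ be any function of $(w_i,o_i)_{i\le t}$. It is determined before $v_t$ is drawn, so $\sum_t v_tr_t$ is a martingale sum. For any estimate $\hat\pi$,

$$\sum_t(z_t-w_t^\top\hat\pi)\,r_t=\sum_tv_tr_t+(\pi-\hat\pi)^\top\sum_tw_tr_t. \tag{2.1}$$

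The first term can be self-normalized. The second is small if $\sum_tw_tr_t$ is small, and this does not require $r_t$ to estimate any error term. We therefore need a residual that uses no future data, is nearly orthogonal to the controls, and remains sensitive to the current outcome.

### 2.2 Testing the moment condition

#### 2.2.1 The online balanced residual

Fix $\lambda>0$ and $K>0$, and put

$$V_t=\lambda I+\sum_{i\le t}w_iw_i^\top,\qquad h_t=w_t^\top V_t^{-1}w_t,\qquad L_t=\log\det(V_t/\lambda).$$

For a real sequence $x$, define

$$Q_t(x)=\min_{\theta}\Big\{\sum_{i\le t}(x_i-w_i^\top\theta)^2+\lambda\|\theta\|^2\Big\},$$

and let $\theta_t(x)$ be the minimizer. Starting from $M_0(x)=0$, set

$$r_t(x)=\frac{x_t-w_t^\top\theta_t(x)-K\,w_t^\top V_t^{-1}M_{t-1}(x)}{1+Kh_t},\qquad M_t(x)=M_{t-1}(x)+w_tr_t(x). \tag{2.2}$$

This is the ridge residual, corrected against the imbalance $M_{t-1}$ accumulated so far. Each update costs $O(d^2)$ operations.

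#### 2.2.2 The test statistic

With $\hat\pi_t=\theta_t(z)$, define

$$S_t(x)=\sum_{i\le t}(z_i-w_i^\top\hat\pi_t)\,r_i(x).$$

For $\alpha\in(0,1)$, put $D_t=\sqrt{L_t+2\log(2/\alpha)}+\sqrt\lambda B$ and

$$\Gamma_t(q)=\sqrt{(n+q)\{\log(1+q/n)+2\log(2/\alpha)\}}+D_t\sqrt{\frac q{2K}}.$$

**Algorithm 1 (TUF).**

1. Update $r_t(y)$ and $r_t(z)$ by (2.2).
2. Reject $H_0:\beta=b$ at time $t$ if $|S_t(y-bz)|>\Gamma_t\big(Q_t(y-bz)\big)$. Let $I_t$ be the set of values $b$ that are not rejected.
3. Estimate $\beta$ by $\tilde\beta=S_n(y)/S_n(z)$, with $\tilde\beta=0$ if the denominator vanishes. Let $\hat\beta$ be the projection of $\tilde\beta$ onto $[-1,1]$.

## 3. A masking principle

An unknown coefficient vector normally reveals itself because it makes future observations predictable. Feedback can remove this predictability. We start from the standard Gaussian updating formula.

**Lemma 2.** *Let $\vartheta\sim\mathcal N(0,\tau^2I)$, and let $(\mathcal H_t)$ be the filtration generated by observations $(x_t,x_t')$. Let $g_t$ and $w_t$ be $\mathcal H_{t-1}$-measurable. Given $\vartheta$ and $\mathcal H_{t-1}$, suppose that $x_t\sim\mathcal N(g_t+w_t^\top\vartheta,\sigma^2)$, and that $x'_t$ is independent of $x_t$ with a law not involving $\vartheta$. Put*

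$$\Sigma_t^{-1}=\tau^{-2}I+\sigma^{-2}\sum_{i\le t}w_iw_i^\top,\qquad \mu_t=\sigma^{-2}\Sigma_t\sum_{i\le t}w_i(x_i-g_i).$$

*Then, given $\mathcal H_{t-1}$ alone, $x_t$ is independent of $x'_t$ and*

$$x_t\sim\mathcal N\big(g_t+w_t^\top\mu_{t-1},\ \sigma^2+w_t^\top\Sigma_{t-1}w_t\big).$$

Suppose that the design keeps this conditional mean at zero and this conditional variance constant. Then the signal $w_t^\top\vartheta$ looks exactly like extra noise.

We apply this to the sum and the difference of $z_t$ and $y_t$. A positive $\beta$ makes the sum noisier than the difference, and a negative $\beta$ does the reverse. A masked signal in the quieter of the two erases the distinction.

The *Gaussian linear model* is (1.1) with $o_t=w_t^\top\theta+u_t$. Here $v_t\sim\mathcal N(0,1)$ and $u_t\sim\mathcal N(0,\sigma^2)$ are all independent, and $w_t$ is a function of the observations before time $t$.

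**Theorem 1.** *Let $k\ge3$. There are a number $\delta$ with $c\min(1,R/n)\le\delta\le1/2$, a rule generating controls with $\|w_t\|\le1$, and two priors $\Pi_+,\Pi_-$ on $(\pi,\theta)$ with the following properties.*

*(i) Each prior gives mass at least $0.95$ to $\{\|\pi\|\le B,\ \|\theta\|\le B\}$.*

*(ii) For either sign $s$, consider the Gaussian linear model with $\beta=s\delta$, $\sigma^2=1-\delta^2$ and $(\pi,\theta)\sim\Pi_s$. Then the pairs $(z_t,y_t)$, $t\le n$, are independent $\mathcal N(0,(1+\delta)I_2)$.*

The rule is the same for both signs. Hence the two laws of the whole data set, including the controls, are equal.

## 4. Theoretical results

### 4.1 Properties of the residual

The following statement is deterministic.

**Theorem 2.** *The map $x\mapsto r(x)$ is linear. The difference $r_t(x)-c_tx_t$ depends only on $w_1,\dots,w_t$ and $x_1,\dots,x_{t-1}$, where $c_t=(1-h_t)/(1+Kh_t)\in(0,1]$. For every $x$ and $t$,*

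$$\sum_{i\le t}r_i(x)^2\le Q_t(x),\qquad \|M_t(x)\|^2_{V_t^{-1}}\le\frac{Q_t(x)}{2K},\qquad \sum_{i\le t}(1-c_i)\le(1+K)L_t. \tag{4.1}$$

The second inequality plays the role of the Dantzig constraint of Zhu and Bradic (2016). The third bounds the sensitivity that is lost in imposing it.

### 4.2 Size properties

**Assumption 1.** Model (1.1) holds with $\|\pi\|\le B$. For some filtration $(\mathcal F_t)$, the pair $(w_t,o_t)$ is $\mathcal F_{t-1}$-measurable, $v_t$ is $\mathcal F_t$-measurable, and $\mathbb E[e^{av_t}\mid\mathcal F_{t-1}]\le e^{a^2/2}$ for all real $a$.

The noise in $o_t$ is part of $\mathcal F_{t-1}$. It may have heavy tails and any serial dependence.

**Theorem 3.** *Under Assumption 1, for any $\lambda,K>0$,*

$$\mathbb P(\beta\in I_t\text{ for all }t\ge1)\ge1-\alpha.$$

### 4.3 Power properties

**Assumption 2.** Assumption 1 holds, $|\beta|\le1$, $\|w_t\|\le1$, $\mathbb E[v_t^2\mid\mathcal F_{t-1}]\ge1/2$, and

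$$\mathbb E\min_{\|\theta\|\le B}\sum_{t\le n}(o_t-w_t^\top\theta)^2\le n.$$

The baseline need not be linear or stable over time. For instance, every adapted baseline with $|o_t|\le1$ is allowed, including that of Lemma 1.

**Theorem 4.** *Take $\lambda=k/B^2$ and $K=n/(12R)$. Under Assumption 2, with probability at least $1-2\alpha$,*

$$|\hat\beta-\beta|\le C_\alpha\varepsilon_n\qquad\text{and}\qquad |b-\beta|\le C_\alpha\varepsilon_n\ \text{ for all }b\in I_n\cap[-1,1].$$

### 4.4 Efficiency

Let $\mathcal G$ be the class of Gaussian linear models with $|\beta|\le1$, $\sigma\le1$, $\|w_t\|\le1$ and $\|\pi\|,\|\theta\|\le B$. Every member satisfies Assumption 2.

**Theorem 5.** *Take $\lambda=k/B^2$ and $K=\sqrt n$. Along any sequence in $\mathcal G$ with $R=o(\sqrt n)$ and $\sigma>0$ fixed,*

$$\sqrt n(\tilde\beta-\beta)=\frac1{\sqrt n}\sum_{t\le n}u_tv_t+o_P(1)\ \Longrightarrow\ \mathcal N(0,\sigma^2).$$

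This is the limit law of the maximum likelihood estimator for an oracle who knows the conditional means of $z_t$ and $y_t$ given $w_t$.

### 4.5 Minimax optimality

**Theorem 6.** *For all $n\ge1$, $d\ge3$ and $B>0$, every estimator $\bar\beta$ satisfies*

$$\sup_{\mathcal G}\ \mathbb P\big(|\bar\beta-\beta|\ge c\,\varepsilon_n\big)\ge0.45.$$

*The bound is attained along a single feedback rule, which the estimator may know.*

By Theorems 4 and 6, $\varepsilon_n$ is the minimax rate both in $\mathcal G$ and in the much larger class of Assumption 2. A correct linear model for the baseline therefore does not improve the rate. Applying Theorem 6 to the midpoint of an interval gives the same lower bound for the length of confidence intervals.

### 4.6 Considerations for designs without a shock

Suppose now that $z_t$ is itself a function of past outcomes, and that

$$y_t=\beta z_t+w_t^\top\theta+u_t,\qquad |z_t|\le1,\quad \|w_t\|\le1,\quad |\beta|\le B,\quad\|\theta\|\le B, \tag{4.2}$$

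with independent $u_t\sim\mathcal N(0,\sigma^2)$ and $1/2\le\sigma^2\le1$. Let $J=\min_a\sum_{t\le n}(z_t-w_t^\top a)^2$. Under strict exogeneity, the standard error of least squares is $\sigma J^{-1/2}$.

**Theorem 7.** *Let $n\ge2$, $d\ge1$ and $B\sqrt n\ge1$. There are nonrandom controls and a rule $z_t=z_t(y_1,\dots,y_{t-1})$ such that every estimator $\bar\beta$ satisfies, for some parameters in (4.2),*

$$\mathbb P\Big(J>0,\ \ |\bar\beta-\beta|\ge c\sqrt{\min(R,n)/J}\Big)\ge0.45.$$

For every ridge penalty, $1/J$ is at least the diagonal entry for $\beta$ of the inverse regularized Gram matrix. The intervals of Abbasi-Yadkori et al. (2011), with penalty $k/B^2$, multiply the square root of that entry by $O(\sqrt R)$. Theorem 7 shows that this factor is unimprovable for $R\le n$. It thus answers the question of Vakili, Scarlett and Javidi (2021) for the linear kernel, in discrete time and for all estimators.

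## 5. Examples

If the controls have norm at most $a$ and the coefficient vectors have norm at most $a'$, then $B=aa'$. The table evaluates (1.2), with $\gamma$ a fixed constant.

| Controls | Range | Minimax rate |
|---|---|---|
| Bounded features, $B\asymp1$ | $d\ge3$ | $n^{-1/2}$ |
| Standardized, $B=\sqrt d$ | $3\le d\le n$ | $n^{-1/2}+(d/n)\log(1+n/d)$ |
| Polynomial growth, $B=n^\gamma$, $\gamma\ge1$ | $3\le d\le n$ | $\min\{1,\ n^{-1/2}+d\log n/n\}$ |
| Exponential growth, $B=e^{\gamma n}$, $\gamma>0$ | $d=3$ | $1$ |

The second row shows that no estimator is uniformly consistent when $d$ is proportional to $n$. Some restriction on the feedback, such as that of Mikusheva and Sølvsten (2025), is therefore necessary in that regime. The last row shows that three explosive controls are enough to hide the sign of $\beta$.

## Conclusions and discussions

Under unrestricted feedback, the cost of the controls is of order $R/n$ when the regressor of interest carries a fresh shock. A self-normalized moment test attains this rate without a model for the baseline, and no method does better in the Gaussian linear model.

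Several questions remain. The test takes $B$ and the sub-Gaussian scale of the shock as inputs, and we have not optimized its constants or studied it numerically. Theorem 6 does not cover $d\le2$. Its least favorable controls are nonstationary, so it does not rule out better rates under stationarity. We also leave open the corresponding rate for sparse $\pi$.

## Appendix A. A self-normalized inequality

**Proposition 1** (Abbasi-Yadkori, Pál and Szepesvári, 2011, Theorem 1). *Let $(v_t)$ be as in Assumption 1, and let $a_t$ be $\mathcal F_{t-1}$-measurable vectors. Fix $\rho>0$ and put $G_t=\rho I+\sum_{i\le t}a_ia_i^\top$. With probability at least $1-\alpha$, for all $t$,*

$$\Big\|\sum_{i\le t}a_iv_i\Big\|^2_{G_t^{-1}}\le\log\det(G_t/\rho)+2\log(1/\alpha).$$

## Appendix B. Proofs

### B.1 Proof of Lemma 1

The coefficient equals $\sum_{g\le d}A_g/H$, where $0<H\le\sum_tv_t^2$ almost surely and

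$$A_g=\sum_{t\in g}v_to_t-\frac1N\sum_{t\in g}v_t\sum_{t\in g}o_t.$$

The $A_g$ are independent. Since $|o_t|\le1$, we have $\mathbb EA_g^2\le4N$. The first sum has mean zero. If $U_j$ denotes the sum of the first $j$ shocks in a block, then

$$\mathbb EA_g=-\frac1N\sum_{j=1}^{N-1}\mathbb E|U_j|\le-c\sqrt N.$$

By Chebyshev's inequality, $|\sum_gA_g|\ge cd\sqrt N/2$ and $H\le2n$ with probability at least $1-C/d$. Finally, $d\sqrt N/n=\sqrt{d/n}$. ∎

### B.2 Proofs of Lemma 2 and Theorem 1

**Proof of Lemma 2.** As a function of $\vartheta$, the likelihood of the first $t$ observations is proportional to $\exp\{-\sum_{i\le t}(x_i-g_i-w_i^\top\vartheta)^2/(2\sigma^2)\}$. The posterior is therefore $\mathcal N(\mu_t,\Sigma_t)$. Integrating the conditional law of $(x_t,x'_t)$ against the posterior at time $t-1$ gives the claim. ∎

We use twice the elementary inequality

$$\log(1+X)\le X/\sqrt{1+X},\qquad X\ge0. \tag{B.1}$$

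**Proof of Theorem 1.** Put

$$\kappa=\lfloor k\rfloor,\qquad X=\frac{B^2n}{\kappa^2},\qquad \tau^2=\frac{B^2}{40\kappa},\qquad \delta=\min\Big\{\frac12,\ \frac{\kappa\log(1+X)}{80n}\Big\}.$$

Since $\kappa\log(1+X)\ge R/2$, the number $\delta$ has the stated size. We use only the first $\kappa$ coordinates of the controls and set the others to zero.

**Step 1: the priors.** Draw $\vartheta\sim\mathcal N(0,\tau^2I_\kappa)$. For $s\in\{+,-\}$, set

$$\beta=s\delta,\qquad \pi=\vartheta/\sqrt2,\qquad \theta=-s(1+\delta)\vartheta/\sqrt2.$$

Markov's inequality gives $\mathbb P(\|\vartheta\|^2>B^2/2)\le1/20$, which proves (i).

Define the sum and the difference $x_t^\pm=(z_t\pm y_t)/\sqrt2$. Given $\vartheta$ and the past, $z_t$ and $y_t$ have means $w_t^\top\vartheta/\sqrt2$ and $-s\,w_t^\top\vartheta/\sqrt2$. They have unit variances and covariance $s\delta$. Hence $x_t^s$ and $x_t^{-s}$ are conditionally independent, with

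$$x_t^{s}\sim\mathcal N(0,1+\delta),\qquad x_t^{-s}\sim\mathcal N(w_t^\top\vartheta,1-\delta). \tag{B.2}$$

**Step 2: the feedback rule.** Define

$$\Sigma_t^{-1}=\tau^{-2}I+\frac1{1-\delta}\sum_{i\le t}w_iw_i^\top,\qquad \mu_t^\pm=\frac{\Sigma_t}{1-\delta}\sum_{i\le t}w_ix_i^\pm.$$

These are functions of the data and do not involve $s$. The span of three leading eigenvectors of $\Sigma_{t-1}$ contains a nonzero vector orthogonal to both $\mu^+_{t-1}$ and $\mu^-_{t-1}$. Choose one by a fixed measurable rule, and scale it to obtain $w_t$ with

$$w_t^\top\mu^+_{t-1}=w_t^\top\mu^-_{t-1}=0,\qquad w_t^\top\Sigma_{t-1}w_t=2\delta. \tag{B.3}$$

Apply Lemma 2 with $x_t=x_t^{-s}$, $x'_t=x_t^s$ and $g_t=0$. By (B.2) and (B.3), given the observed past, $(x_t^+,x_t^-)\sim\mathcal N(0,(1+\delta)I_2)$. Rotating back to $(z_t,y_t)$ proves (ii).

**Step 3: the controls are bounded.** By (B.3), each step multiplies $\det\Sigma_t$ by $(1-\delta)/(1+\delta)$, which is at least $e^{-3\delta}$. Hence, for $t\le n$,

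$$\det(\Sigma_{t-1}/\tau^2)\ge e^{-3\delta n}\ge(1+X)^{-3\kappa/80}.$$

Suppose that the third largest eigenvalue of $\Sigma_{t-1}$ were less than $2\delta$. All eigenvalues are at most $\tau^2$, and (B.1) gives

$$\frac{2\delta}{\tau^2}\le\frac{\log(1+X)}X\le(1+X)^{-1/2}.$$

Since $\kappa-2\ge\kappa/3$, it would follow that $\det(\Sigma_{t-1}/\tau^2)\le(1+X)^{-\kappa/6}$. This contradicts the lower bound above. The third eigenvalue is therefore at least $2\delta$, and (B.3) yields $\|w_t\|\le1$. ∎

### B.3 Proof of Theorem 2

Linearity is clear from (2.2). Put $e_t=x_t-w_t^\top\theta_{t-1}(x)$, with $\theta_0=0$ and $Q_0=0$. The objective defining $Q_t$ equals

$$Q_{t-1}+\|\theta-\theta_{t-1}\|^2_{V_{t-1}}+(x_t-w_t^\top\theta)^2.$$

Minimizing it gives $\theta_t=\theta_{t-1}+V_t^{-1}w_te_t$ and $Q_t-Q_{t-1}=(1-h_t)e_t^2$. This identity is well known; see Zhdanov and Kalnishkan (2013). Thus $\tilde x_t:=x_t-w_t^\top\theta_t=(1-h_t)e_t$, which identifies $c_t$ and shows that $\sum_{i\le t}\tilde x_i^2\le Q_t$.

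Equation (2.2) is equivalent to

$$\tilde x_t-r_t=K\,w_t^\top V_t^{-1}M_t.$$

Let $\Phi_t=\|M_t\|^2_{V_t^{-1}}$. Since $V_t\succeq V_{t-1}$,

$$\Phi_{t-1}\ge\|M_t-w_tr_t\|^2_{V_t^{-1}}\ge\Phi_t-2r_tw_t^\top V_t^{-1}M_t=\Phi_t-\frac2Kr_t(\tilde x_t-r_t).$$

Sum over time and put $A^2=\sum_{i\le t}r_i^2$. The Cauchy–Schwarz inequality gives

$$\frac K2\Phi_t+A^2\le\sum_{i\le t}r_i\tilde x_i\le A\sqrt{Q_t}.$$

Hence $A^2\le Q_t$ and $K\Phi_t/2\le A\sqrt{Q_t}-A^2\le Q_t/4$.

Finally, $1-c_t\le(1+K)h_t$ and $h_t\le-\log(1-h_t)=L_t-L_{t-1}$. This proves the last inequality in (4.1). ∎

### B.4 Proof of Theorem 3

We have $\hat\pi_t-\pi=V_t^{-1}(\sum_{i\le t}w_iv_i-\lambda\pi)$. Proposition 1, with $a_i=w_i$ and $\rho=\lambda$, shows that with probability at least $1-\alpha/2$,

$$\|\hat\pi_t-\pi\|_{V_t}\le D_t\quad\text{for all }t. \tag{B.4}$$

On this event, (2.1) and (4.1) give, for every sequence $x$,

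$$\Big|S_t(x)-\sum_{i\le t}v_ir_i(x)\Big|\le D_t\sqrt{\frac{Q_t(x)}{2K}}. \tag{B.5}$$

Take $x=y-\beta z=o$. Then $r_i(o)$ is $\mathcal F_{i-1}$-measurable, so Proposition 1 applies with $a_i=r_i(o)$ and $\rho=n$. Together with $\sum_{i\le t}r_i(o)^2\le Q_t(o)$, it shows that with probability at least $1-\alpha/2$, for all $t$, the quantity $|\sum_{i\le t}v_ir_i(o)|$ is at most the first term of $\Gamma_t(Q_t(o))$. Adding (B.5) completes the proof. ∎

### B.5 Proofs of Theorems 4 and 5

With $\lambda=k/B^2$ and $\|w_t\|\le1$,

$$L_n+\lambda B^2\le3R. \tag{B.6}$$

Indeed, $\lambda B^2=k\le R/\log2$. If $k=d$, the arithmetic–geometric mean inequality gives $L_n\le d\log\{1+n/(\lambda d)\}=R$. If $k=B\sqrt n$, then $L_n\le n/\lambda=k$.

**Proof of Theorem 4.** The claim is trivial unless $\varepsilon_n\le c_\alpha$. We may therefore assume that $n$ is large and that $R/n$ is small, in particular at most $1/12$. Work on the event of Theorem 3, which includes (B.4).

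**Step 1: the threshold.** Assumption 1 implies that $v_t$ has conditional mean zero, conditional variance at most $1$ and bounded conditional fourth moment. By Assumption 2 and (B.6), $\mathbb EQ_n(o)\le2n$. Also $Q_n(z)\le\sum_tv_t^2+\lambda B^2$, so $\mathbb EQ_n(z)\le2n$. With probability at least $1-\alpha/2$, both quantities are at most $C_\alpha n$.

The map $x\mapsto\sqrt{Q_n(x)}$ is a seminorm. Hence $Q_n(y-bz)\le C_\alpha n$ for all $|b|\le1$. Since $D_n\le C_\alpha\sqrt{R+1}$ and $K=n/(12R)$,

$$\Gamma_n\big(Q_n(y-bz)\big)\le C_\alpha(\sqrt n+R)\quad\text{for all }|b|\le1. \tag{B.7}$$

**Step 2: the slope.** By Theorem 2, $r_t(z)=c_tv_t+a_t$, where $c_t$ and $a_t$ are $\mathcal F_{t-1}$-measurable. Moreover,

$$\mathbb E\sum_ta_t^2\le2\,\mathbb EQ_n(z)+2n\le6n.$$

Chebyshev's inequality for martingales shows that, with probability at least $1-\alpha/2$,

$$\sum_tv_tr_t(z)=\sum_tc_tv_t^2+\sum_ta_tv_t\ge\frac12\sum_tc_t-C_\alpha\sqrt n.$$

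By (4.1) and (B.6), $\sum_tc_t\ge n-3R-3KR\ge n/2$. Applying (B.5) with $x=z$ gives

$$S_n(z)\ge n/4-C_\alpha(\sqrt n+R)\ge n/8.$$

**Step 3: conclusion.** By linearity, $S_n(y-bz)=S_n(o)-(b-\beta)S_n(z)$. For $b\in I_n\cap[-1,1]$, both $|S_n(y-bz)|$ and $|S_n(o)|$ are bounded by (B.7). Step 2 then gives $|b-\beta|\le C_\alpha(\sqrt n+R)/n$. The same bound holds for $\tilde\beta-\beta=S_n(o)/S_n(z)$, and projection onto $[-1,1]$ cannot increase the error. ∎

**Proof of Theorem 5.** By (4.1) and (B.6), $\sum_t(1-c_t)\le3(1+\sqrt n)R=o(n)$, and this bound is deterministic.

Write $r_t(o)=c_tu_t+a'_t$. Both $c_t$ and $a'_t$ are determined before $u_t$ is drawn, and $a'_t$ is square integrable by (4.1). Hence $\mathbb E\sum_tr_t(o)u_t=\sigma^2\,\mathbb E\sum_tc_t$. Also $\sum_tr_t(o)^2\le Q_n(o)\le\sum_tu_t^2+\lambda B^2$. Therefore

$$\mathbb E\sum_t\{r_t(o)-u_t\}^2\le\lambda B^2+2\sigma^2\,\mathbb E\sum_t(1-c_t)=o(n).$$

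It follows that $\sum_tv_tr_t(o)=\sum_tu_tv_t+o_P(\sqrt n)$.

Apply (B.5) at an arbitrary fixed level $\alpha$. For $x=o$ and $x=z$, it shows that replacing $S_n(x)$ by $\sum_tv_tr_t(x)$ costs $O_P(\sqrt{R+1}\,n^{1/4})=o_P(\sqrt n)$. As in Step 2 above, $S_n(z)=\sum_tc_tv_t^2+O_P(\sqrt n)=n+o_P(n)$. The identity $\tilde\beta-\beta=S_n(o)/S_n(z)$ and the central limit theorem finish the proof. ∎

### B.6 Proofs of Theorems 6 and 7

**Proof of Theorem 6.** First take $w_t=0$, $\sigma=1$ and $\beta=\pm0.1/\sqrt n$. The Kullback–Leibler divergence between the two laws is $0.02$, so their total variation distance is at most $0.1$. Under one of them, $|\bar\beta-\beta|\ge0.1/\sqrt n$ with probability at least $0.45$. If $k<3$, then $k=B\sqrt n$ and $R\le3$, so this already proves the theorem.

If $k\ge3$, use Theorem 1. Under the common mixture law, one of the events $\{\bar\beta\le0\}$ and $\{\bar\beta>0\}$ has probability at least $1/2$. For the corresponding sign of $\beta$, the error is at least $\delta$ on that event. Removing the prior mass outside the parameter set leaves a member of $\mathcal G$ with $\mathbb P(|\bar\beta-\beta|\ge\delta)\ge0.45$. The larger of the two lower bounds is at least $c\varepsilon_n$. ∎

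**Proof of Theorem 7.** Put

$$\kappa=\lfloor\min(k,n/2)\rfloor,\qquad X=\frac{B^2n}{\kappa^2}\ge1,\qquad\tau^2=\frac{B^2}{40\kappa},\qquad\delta=\min\Big\{\frac12,\ \frac{\kappa\log(1+X)}{40n}\Big\}.$$

Then $n\delta\ge c\min(R,n)$.

**Step 1: the design.** Split time into $\kappa$ blocks of length $N$ or $N+1$, where $N=\lfloor n/\kappa\rfloor\ge2$. Put $s_j=\tau^2(1-\delta)^j$ and $a_j=\sqrt{\delta/s_{j-1}}$. At the $j$th time in block $g$, let $w_t$ be $a_j$ times the $g$th coordinate vector. The $a_j$ increase, and (B.1) gives

$$a_j^2\le\frac\delta{\tau^2}e^{2\delta n/\kappa}\le(1+X)^{-1/2+1/20}\le1.$$

Define $\mu_t\in\mathbb R^\kappa$ by starting from zero and, at the $j$th time $t$ in block $g$, adding $\sqrt{\delta s_{j-1}}\,y_t$ to coordinate $g$. Let $z_t$ be $-w_t^\top\mu_{t-1}/B$, projected onto $[-1,1]$. The projection is inactive on the event $E=\{\max_{t\le n}\|\mu_t\|\le B\}$.

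**Step 2: two hypotheses.** Under $\mathbb P_1$, take $\beta=0$, $\theta=0$ and $\sigma^2=1$, so that the $y_t$ are independent $\mathcal N(0,1)$. Under $\mathbb P_2$, take $\beta=B$, $\theta\sim\mathcal N(0,\tau^2I_\kappa)$ and $\sigma^2=1-\delta$.

Apply Lemma 2 under $\mathbb P_2$, with $g_t=Bz_t$. After $j$ steps in a block, the posterior variance of its coordinate is $s_j$. By induction, as long as the projection is inactive, $\mu_t$ is the posterior mean. The conditional law of $y_t$ then has mean $Bz_t+w_t^\top\mu_{t-1}=0$ and variance $1-\delta+a_j^2s_{j-1}=1$. Thus $\mathbb P_1$ and $\mathbb P_2$ have the same density on $E$.

Under $\mathbb P_1$, $(\mu_t)$ is a martingale with $\mathbb E\|\mu_n\|^2\le\kappa\tau^2$. Doob's inequality gives $\mathbb P_1(E)\ge1-1/40$.

**Step 3: $J$ is large.** Let $\mu_{g,j}$ be coordinate $g$ after $j$ steps of its block, and put $l=\lfloor N/2\rfloor\ge n/(4\kappa)$. Pair time $j$ with time $j+l$ in each block. On $E$,

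$$B^2J=\sum_g\min_{\xi}\sum_ja_j^2(\mu_{g,j-1}-\xi)^2\ \ge\ U:=\frac12\sum_g\sum_{j\le l}a_j^2(\mu_{g,j+l-1}-\mu_{g,j-1})^2.$$

Under $\mathbb P_1$, the increment in the last sum has variance $s_{j-1}-s_{j+l-1}$. Since $l\delta\ge c$,

$$\mathbb EU=\tfrac12\kappa l\delta\{1-(1-\delta)^l\}\ge cn\delta.$$

The variable $U$ is a nonnegative quadratic form in independent standard normals. Hence $\mathbb Ee^{-aU}\le(1+2a\,\mathbb EU)^{-1/2}$ for $a>0$. Taking $a=1/(2\eta\,\mathbb EU)$ gives $\mathbb P_1(U\le\eta\,\mathbb EU)\le\sqrt{e\eta}$ for every $\eta>0$. With a small absolute $\eta$, the event

$$E'=E\cap\{B^2J\ge c\min(R,n)\}$$

has $\mathbb P_1$-probability at least $0.95$.

**Step 4: conclusion.** The two laws agree on $E'$, so

$$\mathbb P_1(E',\ \bar\beta\ge B/2)+\mathbb P_2(E',\ \bar\beta<B/2)\ge0.95.$$

One of these terms is at least $0.475$, and the prior gives mass at most $1/40$ to $\{\|\theta\|>B\}$. Hence, for some admissible parameters, $E'$ occurs together with $|\bar\beta-\beta|\ge B/2$ with probability at least $0.45$. On $E'$ we have $J>0$ and $B/2\ge c\sqrt{\min(R,n)/J}$. ∎
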